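\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Strichartz estimates on asymptotically conic surfaces]{A Short Proof of Lossless Strichartz Estimates on Asymptotically Conic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Z.~Zhang's lossless unit-time Strichartz estimate on asymptotically conic surfaces with convex ends and a negatively curved core. The only result about trapping that we use is Tao's $L^2$ resolvent bound. The estimate on logarithmic time intervals, on which the earlier proof rests, is proved directly on the universal cover, without microlocal cutoffs, a height decomposition or a bilinear restriction theorem.
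\end{abstract}
\maketitle

\section{Introduction}
Let $(M,g)$ be a connected surface with $M=M_0\cup M_\infty$. Here $M_0$ is compact, $M_\infty=[A,\infty)\times\partial M$, and $\partial M$ is a finite union of circles $\R/2\pi\mathbb Z$. We call $M$ asymptotically conic if
\[
g=dr^2+f(r,\theta)^2d\theta^2\quad\text{on }M_\infty,
\]
where $f/r$ is a positive smooth function of $(1/r,\theta)$ up to $1/r=0$. We suppose that the ends are convex:
\begin{equation}\label{convex}
\partial_rf>0\quad\text{on }M_\infty.
\end{equation}
Throughout, the exponents $(p,q)$ are admissible, meaning that
\begin{equation}\label{adm}
1/p+1/q=1/2,\qquad 2<p<\infty.
\end{equation}

Hassell, Tao and Wunsch \cite{HTW} proved Strichartz estimates on nontrapping asymptotically conic manifolds. Burq, Guillarmou and Hassell \cite{BGH} allowed hyperbolic trapping under a pressure condition. Their idea was to offset the logarithmic loss in local smoothing by a Strichartz estimate on logarithmically long time intervals. Huang and Sogge \cite{HS}, refining \cite{BHS}, proved such an estimate on all compact manifolds of nonpositive curvature. Huang, Sogge, Tao and Zhang \cite{HSTZ} extended it to bounded geometry, and so removed the pressure condition on even asymptotically hyperbolic surfaces of negative curvature; Wang \cite{Wang} treats the non-even case. From \cite{HSTZ}, Zhang deduced the following result.

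\begin{theorem}[{\cite[Theorem 1]{Zhang}}]\label{main}
Let $M$ be an asymptotically conic surface satisfying \eqref{convex}, and suppose that the curvature is negative on $M_0$. Then, for all $(p,q)$ as in \eqref{adm},
\begin{equation}\label{str}
\|e^{it\Delta}u_0\|_{L^p([0,1];L^q(M))}\le C\|u_0\|_{L^2(M)}.
\end{equation}
\end{theorem}

In \cite{Zhang} it is assumed that $-\partial_rf^{-2}\ge Cr^{-1}f^{-2}$, which implies \eqref{convex}. The hypothesis made there on an effective potential is not needed here. The sign of $t$ is immaterial, by complex conjugation. We do not treat the spectral projection estimates of \cite{Zhang}.

The existing proof has two layers. The first glues resolvent estimates \cite{DV} to reduce \eqref{str} to \cite[Theorem 1.1]{HSTZ}. The second is the logarithmic-time estimate behind that theorem. It uses a height decomposition, flow-invariant microlocal cutoffs, a Whitney decomposition, a vector-valued Keel--Tao theorem, and Lee's bilinear oscillatory integral theorem \cite{Lee}. A related scheme is used in the recent work \cite{CZ} on spectral projections.

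We replace both layers, and use no result from \cite{Zhang}, \cite{HSTZ} or \cite{HS}. The first layer becomes one Morawetz identity. For the second, we write the solution generated by a source as a sum $\sum_\gamma u_\gamma$ over deck transformations, and use
\begin{equation}\label{BG}
\Big|\sum_\gamma u_\gamma\Big|\le\max_\gamma|u_\gamma|+\sum_{\gamma\ne\gamma'}|u_\gamma u_{\gamma'}|^{1/2}.
\end{equation}
The maximum is controlled by the dispersive estimate on the universal cover. Waves from different sheets have different velocities, and an elementary $L^2$ argument shows that their product gains a power of the frequency. This gain pays for the number of terms. Unlike the method of \cite{HS}, the argument is specific to surfaces.

Several ideas are borrowed. The hyperbolic background surface comes from \cite{Zhang}, transfer by Duhamel's formula from \cite{ST,BGH}, the balancing of logarithms from \cite{BGH}, and lifting to the cover from \cite{Berard}. Inequality \eqref{BG} is the simplest form of the Bourgain--Guth dichotomy \cite{BG}, and its first term plays the role of the diagonal term in \cite{HS}. Step 3 in Subsection 3.3 is a weak form of the convolution estimates of \cite{MVV,TVV}. Step 4 is a one-dimensional interaction Morawetz argument as in \cite{CGT,PV}, used to sum over small cubes in the spirit of \cite{KRT}.

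Section 2 reduces Theorem~\ref{main} to the logarithmic-time estimate, which is proved in Section 3.

\begin{notation}
On each surface, $\Delta\le0$ is the Laplacian, $P=\sqrt{-\Delta}$, and $H^s$ has the norm $\|(1-\Delta)^{s/2}\cdot\|_{2}$. The parameter $h>0$ is small, and constants implicit in $\lesssim$ do not depend on it. For $\beta\in C_0^\infty((1/2,2))$ we put
\[
U(t)=U_\beta(t)=e^{iht\Delta/2}\beta(hP),\qquad T=c\log(1/h),
\]
where $c>0$ is a small constant. The set $\{r\le a\}$ is understood to contain $M_0$.
\end{notation}

\section{Strichartz estimates}
\subsection{Construction of background surfaces}
The curvature on $M_\infty$ is $-f_{rr}/f$. By continuity, we can fix $A<A_1<A_2<A_3<A_4$ such that $f_{rr}>0$ for $A\le r\le A_4$.

\subsubsection{A negatively curved surface $N$}
Take a smooth $\sigma(r)$ with $\sigma=0$ for $r\le A_2$, $\sigma''>0$ for $r>A_2$, and $\sigma=e^r$ for large $r$. Take a cutoff $0\le b(r)\le1$ with $b=1$ for $r\le A_3$ and $b=0$ for $r\ge A_4$. Let $N$ be $M$ with $f$ replaced by
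\[
\tilde f=bf+\Lambda\sigma.
\]
If the constant $\Lambda$ is large, then $\tilde f_{rr}>0$ for all $r\ge A$, and hence also $\tilde f_r>0$. Thus $N$ has negative curvature and agrees with $M$ on $\{r\le A_2\}$. Near infinity its metric is $(dx^2+\Lambda^2d\theta^2)/x^2$ with $x=e^{-r}$. So $N$ is even asymptotically hyperbolic and has bounded geometry.

\subsubsection{A nontrapping surface $Y$ for each end}
Choose $r_0\in(A,A_1)$ so close to $A_1$ that $r-r_0<f$ for $r_0\le r\le A_1$. Let $a(r)$ be smooth and nondecreasing, with $a=0$ near $r_0$ and $a=1$ for $r\ge A_1$. Put
\[
\hat f=(1-a)(r-r_0)+af,\qquad\text{so that}\qquad \hat f_r=1-a+af_r+a'(f-r+r_0)>0.
\]
Let $Y$ be the plane with polar coordinates $(r-r_0,\theta)$ and metric $dr^2+\hat f^2d\theta^2$. It is asymptotically conic and agrees with the given end for $r\ge A_1$. It is nontrapping, because $(r-r_0)^2$ is proper and has positive definite Hessian.

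\subsection{Local smoothing in the ends}
\begin{lemma}\label{smooth}
Let $X$ be one of $M,N,Y$, let $\kappa\in C_0^\infty(\{r>A_1\})$, and let $|s|\le1$. Then
\[
\|\kappa e^{it\Delta}u_0\|_{L^2([0,1];H^s(X))}\lesssim\|u_0\|_{H^{s-1/2}(X)}.
\]
On $N$, the constant is uniform over the outward translates $\kappa(r-j)$, $j\ge0$, of a radial cutoff.
\end{lemma}
\begin{proof}
Let $f$ denote the warping function of $X$. Let $\phi=\phi(r)$ vanish outside $\{r>A_1\}$, with $\phi''\in C_0^\infty((A_1,\infty))$ nonnegative, and positive on $\supp\kappa$. Since $f_r>0$, the form
\[
\Hess\phi=\phi''dr^2+\phi'ff_r\,d\theta^2
\]
is nonnegative on $X$ and positive definite on $\supp\kappa$. The quantities $\nabla\phi$, $\Delta\phi$ and $\Delta^2\phi$ are bounded. The skew-symmetric operator $Z=[\Delta,\phi]$ maps $H^1$ to $L^2$, so by duality and interpolation it maps $H^{1/2}$ to $H^{-1/2}$. For $u=e^{it\Delta}u_0$, the Morawetz identity reads
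\[
\frac d{dt}\im\langle Zu,u\rangle=\int_X4\Hess\phi(\nabla u,\nabla\bar u)-(\Delta^2\phi)|u|^2.
\]
Integrating over $[0,1]$ proves the case $s=1$.

Next put $v=(1-\Delta)^{-1}u$. If $\kappa_1=1$ near $\supp\kappa$, then $\|\kappa u\|_{H^{-1}}\lesssim\|\kappa_1v\|_{H^1}$. So the case $s=1$, applied to $v$, gives the case $s=-1$. The other cases follow by interpolation. On $N$ we have $f_r/f=1$ for large $r$, so translating $\phi$ with $\kappa$ gives uniform constants.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
We use three known results.

\smallskip\noindent(a) Nontrapping Strichartz estimate \cite{HTW}: \eqref{str} holds on every nontrapping asymptotically conic surface.

\smallskip\noindent(b) Resolvent bound (Tao \cite{Tao}, building on \cite{BD,Vac}): on an even asymptotically hyperbolic surface of negative curvature, for every $\chi\in C_0^\infty$ and large $\lambda$,
\[
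\|\chi(-\Delta-\tfrac14-(\lambda+i0)^2)^{-1}\chi\|_{L^2\to L^2}\le C\lambda^{-1}\log\lambda.
\]
By Kato's argument \cite[Theorem 7.2]{DZ}, it follows that
\begin{equation}\label{kato}
\int_\R\|\chi U(t)u_0\|_{L^2(N)}^2\,dt\lesssim\log(1/h)\,\|u_0\|_2^2.
\end{equation}

\smallskip\noindent(c) Local Littlewood--Paley inequality (see \cite{BGT}): suppose $\sum_{j\in\mathbb Z}\beta(2^{-j}\lambda)=1$ for $\lambda>0$. If $\Omega_0,\Omega\subset N$ are compact, $\Omega_0$ lies in the interior of $\Omega$, and $2\le q<\infty$, then
\[
\|v\|_{L^q(\Omega_0)}\lesssim\|v\|_2+\Big(\sum_{j\ge1}\|\beta(2^{-j}P)v\|_{L^q(\Omega)}^2\Big)^{1/2}.
\]
This is the Euclidean inequality applied in charts, where the $j$th piece has frequency comparable to $2^j$ up to a rapidly decreasing error.

\smallskip
We also need the following proposition. It is essentially the two-dimensional case of the logarithmic-time estimate of \cite{HS,HSTZ}, and we prove it in Section 3.

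\begin{proposition}\label{logtime}
Let $N$ be a complete connected surface of bounded geometry and nonpositive curvature. Let $\Omega\subset N$ be compact, and let $\Omega_T$ be its $5T$-neighborhood. If $2<p<4$ and $c$ is small enough, then
\[
\|U(t)u_0\|_{L^p([-T,T];L^q(\Omega))}\lesssim h^{-1/p}\|u_0\|_{L^2(\Omega_T)}+h\|u_0\|_2.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
By interpolation with the conserved $L^2$ norm, we may assume $2<p<4$. We first show that on the background $N$, for every compact $\Omega_0$,
\begin{equation}\label{core}
\|e^{it\Delta}u_0\|_{L^p([0,1];L^q(\Omega_0))}\lesssim\|u_0\|_2.
\end{equation}
Bounded frequencies are handled by Sobolev embedding. By (c), Minkowski's inequality, almost orthogonality and a rescaling of time, it suffices to prove, for compact $\Omega$,
\begin{equation}\label{dyadic}
\|U(t)u_0\|_{L^p([0,2/h];L^q(\Omega))}\lesssim h^{-1/p}\|u_0\|_2.
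\end{equation}

The set $\Omega_T$ is covered by a fixed compact set and $O(T)$ annuli $\{j\le r\le j+1\}$. Apply \eqref{kato} to the former, and Lemma~\ref{smooth} with $s=0$ to each annulus. After the rescaling of time, each annulus contributes $O(\|u_0\|_2^2)$. Hence
\begin{equation}\label{stay}
\int_0^{3/h}\|U(s)u_0\|_{L^2(\Omega_T)}^2\,ds\lesssim T\|u_0\|_2^2.
\end{equation}
Cover $[0,2/h]$ by consecutive intervals $J\subset[0,3/h]$ of length $T$. Choose $\beta_1=1$ on $\supp\beta$, so that $U(t)=U_{\beta_1}(t-s)U(s)$. Apply Proposition~\ref{logtime} to the data $U(s)u_0$, square, and average over $s\in J$:
\[
\|U(t)u_0\|_{L^p(J;L^q(\Omega))}^2\lesssim \frac{h^{-2/p}}T\int_J\|U(s)u_0\|_{L^2(\Omega_T)}^2\,ds+h^2\|u_0\|_2^2.
\]
Summing over $J$, and using \eqref{stay} and $\ell^2\subset\ell^p$, gives \eqref{dyadic}. This proves \eqref{core}.

Now let $u=e^{it\Delta}u_0$ on $M$. Take $\chi\in C_0^\infty(\{r<A_2\})$ equal to one near $\{r\le A_1\}$. Let $(\eta,X)$ be either $(\chi,N)$, or the restriction of $1-\chi$ to one end together with the corresponding $Y$. The surfaces $M$ and $X$ agree near $\supp\eta$, so on $X$ we have
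\[
\eta u(t)=e^{it\Delta_X}\eta u_0-i\int_0^te^{i(t-s)\Delta_X}G(s)\,ds,\qquad G=[\Delta,\eta]u.
\]
By \eqref{core} or (a), $e^{it\Delta_X}$ maps $L^2(X)$ to $L^p([0,1];L^q(\supp\eta))$. This bounds the first term.

The source $G$ is supported in a fixed compact subset of $\{A_1<r<A_2\}$. Lemma~\ref{smooth} with $s=1/2$, first in dual form on $X$ and then on $M$, gives
\[
\Big\|\int_0^1e^{-is\Delta_X}G(s)\,ds\Big\|_2\lesssim\|G\|_{L^2([0,1];H^{-1/2})}\lesssim\|u_0\|_2.
\]
Thus the Duhamel operator, with $\int_0^1$ in place of $\int_0^t$, is bounded from $L^2H^{-1/2}$ to $L^pL^q(\supp\eta)$ on sources with this support. Since $p>2$, the Christ--Kiselev lemma \cite{CK} gives the same bound with $\int_0^t$. Summing over the finitely many $\eta$ proves \eqref{str}.
\end{proof}

\section{Logarithmic time estimates}
In this section $N$ is as in Proposition~\ref{logtime}. Let $\tilde N$ be its universal cover, $d$ the distance on $\tilde N$, and $\Gamma$ the deck group. Let $\tilde U(t)$ be the analog of $U(t)$ on $\tilde N$, and $K(t,x,y)$ its kernel.

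\subsection{Kernel estimates}
We recall the Hadamard parametrix, \cite{Berard} and \cite[\S3.6]{Sogge}. Its construction uses only nonpositive curvature and bounded geometry. Given $m$, there are $n$ and $C$ such that on $\tilde N$, with $d=d(x,y)$,
\[
\cos(\tau P)(x,y)=\sum_{\nu=0}^n\alpha_\nu(x,y)\int_{\R^2}e^{id\xi_1}(-\partial_{|\xi|^2})^\nu\cos(\tau|\xi|)\,\frac{d\xi}{(2\pi)^2}+E(\tau,x,y).
\]
Here $0<\alpha_0\le1$. The covariant derivatives of order at most $m$ of $\alpha_\nu$ and of $d^2$ are $O(e^{Cd})$, and those of $E$ are $O(e^{C|\tau|})$. The following consequences are standard; compare \cite{BHS}.

\begin{lemma}\label{kernel}
Given $m$, the following hold for $|t|\le3T$ if $c$ is small enough.

\textup{(i)} Modulo an operator that is $O(h^\infty)$ from $L^2$ to $L^q$, the kernel of $U(t)$ is supported within distance $4(1+|t|)$ of the diagonal. Moreover, that kernel lifts to
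\[
\sum_{\gamma\in\Gamma'}K(t,x,\gamma y)+O(h^\infty)
\]
whenever $\#\Gamma'\le h^{-1}$ and $\Gamma'$ contains every $\gamma$ with $d(x,\gamma y)\le4(1+|t|)$.

\textup{(ii)} $|K(t,x,y)|\lesssim(h|t|)^{-1}$.

\textup{(iii)} For $t\ge1$ and $d(x,y)\le20T$,
\[
K(t,x,y)=h^{-1}e^{id(x,y)^2/2ht}a(t,x,y)+O(h^m),\qquad a=O(e^{CT}),
\]
and both $O$-bounds persist after taking up to $m$ derivatives in $(t,x)$.
\end{lemma}
\begin{proof}
Let $\Phi_t(\lambda)=e^{-iht\lambda^2/2}\beta(h|\lambda|)$, so that $U(t)=(2\pi)^{-1}\int\hat\Phi_t(\tau)\cos(\tau P)\,d\tau$. By nonstationary phase, $\hat\Phi_t$ and its derivatives are $O(h^\infty|\tau|^{-\infty})$ for $|\tau|\ge3(1+|t|)$. We may therefore cut the integral off smoothly to $|\tau|\le4(1+|t|)$. This changes the multiplier by $O(h^\infty\langle\lambda\rangle^{-\infty})$, which is negligible on $N$ and on $\tilde N$ by Sobolev embedding. The wave kernel has unit propagation speed, and on $N$ it is the sum over $\Gamma$ of the wave kernel on $\tilde N$. This gives (i), and shows that $K=O(h^\infty)$ for $d>20T$.

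Now insert the parametrix, taken to high order. Since $\Phi_t$ is supported where $|\lambda|\sim1/h$, integration by parts in $\tau$ shows that $E$ contributes $O(h^m)$ when $c$ is small. In the other terms we remove the cutoff again. The $\nu$th term becomes
\[
\frac{\alpha_\nu}{h^2}\int e^{i(d\xi_1-t|\xi|^2/2)/h}b_\nu(\xi)\,d\xi
=\frac{2\pi\alpha_\nu}{iht}\,e^{id^2/2ht}\,\big(e^{-ih\Delta_\xi/2t}b_\nu\big)(d/t,0),
\]
where $b_\nu=(2\pi)^{-2}(iht/2-h^2\partial_{|\xi|^2})^\nu\beta(|\xi|)$. The function $e^{-ih\Delta_\xi/2t}b_\nu$ is radial, and it and its $\xi$-derivatives are $O((hT)^\nu)$ uniformly in $t$. Since $\alpha_0\le1$, and $hTe^{CT}\le1$ for small $c$, both (ii) and (iii) follow.
\end{proof}

Interpolating (ii) with the $L^2$ bound gives
\begin{equation}\label{disp}
\|\tilde U(t)\|_{L^{q'}\to L^q}\lesssim(h|t|)^{-2/p},\qquad|t|\le3T.
\end{equation}
By (i), the same holds for $U(t)$ when $t$ is bounded. So the usual $TT^*$ argument gives the short-time estimate of \cite{BGT}: for all admissible $(p,q)$ and all intervals $I$ of bounded length,
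\begin{equation}\label{short}
\|U(t)\|_{L^2\to L^p(I;L^q)}+\|\tilde U(t)\|_{L^2\to L^p(I;L^q)}\lesssim h^{-1/p}.
\end{equation}

\subsection{Proof of Proposition~\ref{logtime}}
By Lemma~\ref{kernel}(i), it suffices to prove the bound with right side $h^{-1/p}\|u_0\|_2$. We may replace $\Omega$ by a ball $B$ of radius $\delta\le\min(1,\iota)/100$, where $\iota$ is the injectivity radius of $N$. We take $\delta$ so small that $2B$ lies in an isothermal chart. Identify $B$ with one of its lifts, and let $o$ be the center.

By $TT^*$, and after renaming $|\beta|^2$ as $\beta$, we must show that
\[
F\mapsto\mathbf 1_B\int U(t-s)\mathbf 1_BF(s)\,ds
\]
has norm $O(h^{-2/p})$ from $L^{p'}L^{q'}$ to $L^pL^q$ on $[-T,T]$. Divide time into intervals of length $\delta$. We claim that the block of this operator from $I$ to $I'$ has norm
\begin{equation}\label{block}
O\big(h^{-2/p}(1+k)^{-2/p}\big),\qquad k=\operatorname{dist}(I,I').
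\end{equation}
This suffices, since convolution with $(1+|j|)^{-2/p}$ maps $\ell^{p'}(\mathbb Z)$ to $\ell^p(\mathbb Z)$ by the Hardy--Littlewood--Sobolev inequality.

For $k\le2$, \eqref{block} follows from \eqref{short}. So let $2<k\le2T$. By taking adjoints, we may assume that $I'$ lies after $I$. Let $F$ be supported in $I\times B$, with $\|F\|_{L^{p'}L^{q'}}=h^{1/p}$. Define on $\R\times\tilde N$
\[
u_\gamma(t,x)=\int_{I\times B}K(t-s,x,\gamma y)F(s,y)\,ds\,dy,\qquad\gamma\in\Gamma.
\]
Then $u_\gamma(t,x)=u_e(t,\gamma^{-1}x)$, and $u_\gamma$ solves $(i\partial_t+\frac h2\Delta)u_\gamma=0$. The dual of \eqref{short} and H\"older's inequality give
\begin{equation}\label{data}
\|u_\gamma(t)\|_2+\|h\nabla u_\gamma(t)\|_2\lesssim1,\qquad h^{-1}\|F\|_{L^1}\lesssim H:=h^{-1+1/p}.
\end{equation}
Let $\Gamma_k=\{\gamma:d(o,\gamma o)\le5(k+1)\}$. By volume comparison, $\#\Gamma_k\le e^{CT}$. In view of Lemma~\ref{kernel}(i), we have to show that
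\begin{equation}\label{goal}
\Big\|\sum_{\gamma\in\Gamma_k}u_\gamma\Big\|_{L^p(I';L^q(B))}\lesssim h^{-1/p}k^{-2/p}.
\end{equation}

We apply \eqref{BG}. It holds because, if $|u_\gamma|$ is the largest term at a given point, then $|u_{\gamma'}|\le|u_\gamma u_{\gamma'}|^{1/2}$ there for every $\gamma'$. The balls $\gamma^{-1}B$ are disjoint, so \eqref{disp} gives, for $t\in I'$,
\[
\big\|\max_\gamma|u_\gamma(t)|\big\|_{L^q(B)}\le\|u_e(t)\|_{L^q(\tilde N)}\lesssim(hk)^{-2/p}\int_I\|F(s)\|_{q'}\,ds\lesssim h^{-1/p}k^{-2/p}.
\]

For the products we can afford small powers of $h$. Fix a small $\eps>0$, and write $X\lessapprox Y$ if $X\lesssim h^{-C_0\eps}Y$ for an absolute constant $C_0$. We choose $m$ large depending on $\eps$. We then choose $c$ so small that each of the finitely many factors $e^{CT}$ below is at most $h^{-\eps}$.

\begin{lemma}\label{bilinear}
Let $\delta_0=\frac1{2p}-\frac18$, which is positive as $p<4$. For distinct $\gamma,\gamma'\in\Gamma_k$,
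\[
\int_{I'\times B}|u_\gamma u_{\gamma'}|^2\lessapprox h^{-1+\delta_0}.
\]
\end{lemma}

Assume this for now. Fix an admissible pair $(p_1,q_1)$ with $2<p_1<p$. On $I'\times B$, the function $|u_\gamma u_{\gamma'}|^{1/2}$ has $L^4L^4$ norm $\lessapprox h^{-1/4+\delta_0/4}$. By \eqref{short} and \eqref{data}, its $L^{p_1}L^{q_1}$ norm is $O(h^{-1/p_1})$. Define $\vartheta\in(0,1)$ by $1/p=\vartheta/4+(1-\vartheta)/p_1$. H\"older's inequality and $\#\Gamma_k\lessapprox1$ give
\[
\sum_{\gamma\ne\gamma'}\big\||u_\gamma u_{\gamma'}|^{1/2}\big\|_{L^p(I';L^q(B))}\lessapprox h^{-1/p+\vartheta\delta_0/4}.
\]
If $\eps$ is small, this is $O(h^{-1/p}k^{-2/p})$, since $k\le2T$. This proves \eqref{goal}, and hence Proposition~\ref{logtime}.\qed

\subsection{Proof of Lemma~\ref{bilinear}}
Write $z=(t,x)$ and $w=(s,y)$, and use isothermal coordinates for $x$, so that $g=\omega(x)|dx|^2$. By Lemma~\ref{kernel}(iii), the phase of $u_\gamma$ is
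\begin{equation}\label{eik}
S_\gamma(z,w)=\frac{d(x,\gamma y)^2}{2(t-s)},\qquad\text{which satisfies}\qquad\partial_tS_\gamma+\frac{|\nabla_xS_\gamma|^2}{2\omega}=0.
\end{equation}

\smallskip\noindent\emph{Step 1: Separation of velocities.}
The Riemannian gradient $\mathbf v=-\operatorname{grad}_xS_\gamma(z,w)$ satisfies $\exp_x((t-s)\mathbf v)=\gamma y$, and $|\mathbf v|\le10$ because $\gamma\in\Gamma_k$. Let $\mathbf v'$ be the corresponding vector for $\gamma'$ and $w'=(s',y')\in I\times B$. The map $\exp_x$ is $e^{CT}$-Lipschitz on the relevant ball, so
\[
2\iota-2\delta\le d(\gamma y,\gamma'y')\le e^{CT}|\mathbf v-\mathbf v'|+10|s-s'|.
\]
As $|s-s'|\le\delta$, we get $|\mathbf v-\mathbf v'|\gtrsim h^\eps$.

Split $F$ into $\lessapprox1$ pieces with disjoint supports of diameter at most $h^{3\eps}$. Each piece satisfies \eqref{data}. Cover $I'\times B$ by $\lessapprox1$ balls of radius $h^{3\eps}$, and let $\psi$ be a real bump function adapted to one of them. Let $u_1$ be $u_\gamma$ formed with one piece $F_1$, and let $u_2$ be $u_{\gamma'}$ formed with one piece $F_2$. Put $v_i=\psi u_i$, $S_1=S_\gamma$ and $S_2=S_{\gamma'}$. It suffices to bound $\int_{\R^3}|v_1v_2|^2$.

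There are constant vectors $b_1,b_2=O(1)$ such that, for $w\in\supp F_i$ and $z$ within $h^{3\eps}$ of $\supp\psi$,
\begin{equation}\label{sep}
|\nabla_xS_i(z,w)-b_i|\lesssim h^{2\eps},\qquad\mu:=|b_2-b_1|\gtrsim h^\eps.
\end{equation}
Rotate the coordinates so that $b_2-b_1=(\mu,0)$.

\smallskip\noindent\emph{Step 2: Local Fourier transforms.}
Put $\rho=h^{1/2}$ and $R=1/\rho$. Let $\varphi(z)=\varphi_0(t)\varphi_0(x_1)\varphi_0(x_2)$, where $\varphi_0\in C_0^\infty(\R)$ is real and $\int\varphi_0^2=1$. Let $V_i(z,\zeta)$, with $\zeta=(\tau,\xi)$, be the unitary Fourier transform of $z'\mapsto\varphi(z')v_i(z+\rho z')$. Set
\[
\mathcal AG(z)=\int\varphi(z')^2G(z+\rho z')\,dz',\qquad n_i(z)=\|V_i(z,\cdot)\|_2^2=\mathcal A(|v_i|^2)(z).
\]
By Fubini and Plancherel,
\begin{equation}\label{planch}
\int|v_1v_2|^2=C\int\|V_1(z,\cdot)*V_2(z,\cdot)\|_2^2\,dz,\qquad\int n_i\,dz\lesssim1.
\end{equation}

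Since $\rho^2=h$, the function $S_i(z+\rho z',w)/h$ equals $S_i(z,w)/h+R\nabla_zS_i(z,w)\cdot z'$ plus a term whose $z'$-derivatives are $O(e^{CT})$. So Lemma~\ref{kernel}(iii) and integration by parts give
\[
|V_i(z,\zeta)|\lessapprox h^{-1}\int\langle\zeta-R\nabla_zS_i(z,w)\rangle^{-m}|F_i(w)|\,dw+h^m\langle\zeta\rangle^{-m}.
\]
This has two consequences. First, by \eqref{data},
\begin{equation}\label{wiener}
\|V_1(z,\cdot)\|_1\lessapprox H.
\end{equation}
Second, let $L=h^{-\eps}$. By \eqref{eik} and \eqref{sep}, the $L$-neighborhood of each point $R\nabla_zS_i(z,w)$ lies in
\[
\Sigma_i=\Big\{(\tau,\xi):\ |\xi-Rb_i|\le\frac{\mu R}{10},\quad\Big|\tau+\frac{|\xi|^2}{2\omega(x)R}\Big|\le CL\Big\}.
\]
Hence, if $m$ is large compared with $1/\eps$,
\begin{equation}\label{tail}
\int_{\zeta\notin\Sigma_i}\langle\zeta\rangle\big(|V_i|+|V_i|^2\big)\,d\zeta\lesssim h^{10}.
\end{equation}

\smallskip\noindent\emph{Step 3: A convolution inequality.}
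Fix $z$. We claim that for $f_i\ge0$ supported in $\Sigma_i$,
\begin{equation}\label{conv}
\|f_1*f_2\|_2^2\lessapprox R^{1/2}\|f_1\|_1^{1/2}\|f_1\|_2^{3/2}\|f_2\|_2^2.
\end{equation}
The left side is the integral of $f_1(\zeta_1)f_2(\zeta_2)f_1(\zeta_3)f_2(\zeta_4)$ over $\zeta_1+\zeta_2=\zeta_3+\zeta_4$. Using $2f_2(\zeta_2)f_2(\zeta_4)\le f_2(\zeta_2)^2+f_2(\zeta_4)^2$ and symmetry, we bound it by
\begin{equation}\label{schur}
\|f_2\|_2^2\sup_{\zeta_2\in\Sigma_2}\iint_{\zeta_1+\zeta_2-\zeta_3\in\Sigma_2}f_1(\zeta_1)f_1(\zeta_3)\,d\zeta_1\,d\zeta_3.
\end{equation}
Write $\zeta_j=(\tau_j,\xi_j)$. In this integral all four points lie near the paraboloid, so
\[
2(\xi_3-\xi_2)\cdot(\xi_1-\xi_3)=|\xi_1|^2+|\xi_2|^2-|\xi_3|^2-|\xi_4|^2=O(LR).
\]
Move the origin of the $\xi$-plane to $\xi_2$. Then $\xi_1$ and $\xi_3$ lie in a disc $\mathcal D$ of radius $\mu R/10$, whose center has norm between $0.9\mu R$ and $1.1\mu R$. Moreover, $\xi_1$ lies in the strip
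\[
\ell(\xi_3)=\big\{\xi\in\mathcal D:\ \big|\xi\cdot\xi_3/|\xi_3|-|\xi_3|\big|\le W\big\},\qquad W=CL/\mu\lessapprox1.
\]
Suppose that $\xi,\xi'\in\mathcal D$ make an angle $\alpha$, and that $\ell(\xi)$ meets $\ell(\xi')$. Then $\big||\xi|-|\xi'|\big|\lesssim W+R\alpha$, so $|\xi-\xi'|\lesssim W+R\alpha$. Therefore
\[
|\ell(\xi)\cap\ell(\xi')|\lesssim\min(WR,W^2/\alpha)\lessapprox R/|\xi-\xi'|.
\]
Let $G(\xi)=\int f_1(\tau,\xi)\,d\tau$, so that $\|G\|_1=\|f_1\|_1$ and $\|G\|_2\lessapprox\|f_1\|_2$. By Cauchy--Schwarz, the double integral in \eqref{schur} is at most
\[
\|G\|_2\Big\|\int G(\xi)\mathbf 1_{\ell(\xi)}\,d\xi\Big\|_2\lessapprox\|G\|_2\Big(R\iint\frac{G(\xi)G(\xi')}{|\xi-\xi'|}\,d\xi\,d\xi'\Big)^{1/2}.
\]
By Hardy--Littlewood--Sobolev, the last integral is $\lesssim\|G\|_{4/3}^2\le\|G\|_1\|G\|_2$. This proves \eqref{conv}.

Apply \eqref{conv} to $f_i=\mathbf 1_{\Sigma_i}|V_i|$, and treat the tails by \eqref{tail} and Young's inequality. With \eqref{planch}, \eqref{wiener} and H\"older's inequality, we obtain
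\begin{equation}\label{almost}
\int|v_1v_2|^2\lessapprox(RH)^{1/2}\int n_1^{3/4}n_2+h\lesssim(RH)^{1/2}\Big(\int n_1n_2\Big)^{3/4}+h.
\end{equation}

\smallskip\noindent\emph{Step 4: An interaction Morawetz estimate.}
We claim that
\begin{equation}\label{inter}
\int n_1n_2\,dz\lessapprox R.
\end{equation}
The equation for $u_i$ gives the conservation law $\partial_t(\omega|u_i|^2)+\operatorname{div}(h\im\bar u_i\nabla u_i)=0$, with the Euclidean divergence and gradient. Define
\[
D_i=\mathcal A(\omega|v_i|^2),\qquad J_i=\mathcal A(h\im\bar v_i\nabla v_i)=R^{-1}\int\xi|V_i|^2\,d\zeta.
\]
Then $\partial_tD_i+\operatorname{div}J_i=E_i$, where $E_i$ comes from the derivatives of $\psi^2$. By \eqref{data}, $\|E_i\|_{L^1(\R^3)}\lessapprox1$ and $\sup_t\|D_i(t)\|_1\lesssim1$.

By \eqref{tail}, $|J_i-b_in_i|\le\mu n_i/10+O(h^{10})$. Also $D_i=(\omega_0+O(h^{3\eps}))n_i$, where $\omega_0$ is the value of $\omega$ at a point of $\supp\psi$. Hence
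\begin{equation}\label{flux}
|\omega_0J_i-b_iD_i|\le\mu D_i/5+O(h^{10}).
\end{equation}
Let $N_i(t,x_1)$ be the integral of $D_i$ in $x_2$, and let $j_i(t,x_1)$ be that of the first component of $J_i$. Put
\[
Q(t)=\iint_{a<a'}N_1(t,a)N_2(t,a')\,da\,da'.
\]
Then
\[
Q'(t)=\int(N_1j_2-j_1N_2)\,dx_1+O\big(\|E_1(t)\|_1+\|E_2(t)\|_1\big).
\]
Since $b_2-b_1=(\mu,0)$, \eqref{flux} gives
\[
\omega_0(N_1j_2-j_1N_2)\ge\tfrac35\mu N_1N_2-O(h^{10})(N_1+N_2).
\]
As $Q$ has compact support, integrating in $t$ yields $\iint N_1N_2\,dt\,dx_1\lessapprox1$.

Finally, $D_1$ is an average in $x_2$ at scale $\rho$ of a nonnegative function, so $\sup_{x_2}D_1\lesssim RN_1$. Thus $\int D_1D_2\lesssim R\iint N_1N_2\lessapprox R$, which is \eqref{inter}.

Combining \eqref{almost} and \eqref{inter}, we conclude that
\[
\int|v_1v_2|^2\lessapprox R^{5/4}H^{1/2}=h^{-\frac98+\frac1{2p}}=h^{-1+\delta_0}.
\]
This proves Lemma~\ref{bilinear} and completes the proof of Theorem~\ref{main}.\qed

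\begin{thebibliography}{99}
\bibitem{Berard} P. B\'erard, \emph{On the wave equation on a compact Riemannian manifold without conjugate points}, Math. Z. 155 (1977).
\bibitem{BHS} M. Blair, X. Huang and C. Sogge, \emph{Strichartz estimates for the Schr\"odinger equation on negatively curved compact manifolds}, arXiv:2304.05247.
\bibitem{BD} J. Bourgain and S. Dyatlov, \emph{Spectral gaps without the pressure condition}, Ann. of Math. 187 (2018).
\bibitem{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. 21 (2011).
\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. 126 (2004).
\bibitem{BGH} N. Burq, C. Guillarmou and A. Hassell, \emph{Strichartz estimates without loss on manifolds with hyperbolic trapped geodesics}, Geom. Funct. Anal. 20 (2010).
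\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001).
\bibitem{CGT} J. Colliander, M. Grillakis and N. Tzirakis, \emph{Tensor products and correlation estimates with applications to nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. 62 (2009).
\bibitem{DV} K. Datchev and A. Vasy, \emph{Gluing semiclassical resolvent estimates via propagation of singularities}, Int. Math. Res. Not. (2012).
\bibitem{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical Theory of Scattering Resonances}, Amer. Math. Soc., 2019.
\bibitem{HTW} A. Hassell, T. Tao and J. Wunsch, \emph{Sharp Strichartz estimates on nontrapping asymptotically conic manifolds}, Amer. J. Math. 128 (2006).
\bibitem{HS} X. Huang and C. Sogge, \emph{Strichartz estimates for the Schr\"odinger equation on compact manifolds with nonpositive sectional curvature}, arXiv:2407.13026.
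\bibitem{HSTZ} X. Huang, C. Sogge, Z. Tao and Z. Zhang, \emph{Lossless Strichartz and spectral projection estimates on unbounded manifolds}, Geom. Funct. Anal. (2026), arXiv:2504.07238.
\bibitem{KRT} S. Klainerman, I. Rodnianski and T. Tao, \emph{A physical space approach to wave equation bilinear estimates}, J. Anal. Math. 87 (2002).
\bibitem{Lee} S. Lee, \emph{Linear and bilinear estimates for oscillatory integral operators related to restriction to hypersurfaces}, J. Funct. Anal. 241 (2006).
\bibitem{MVV} A. Moyua, A. Vargas and L. Vega, \emph{Restriction theorems and maximal operators related to oscillatory integrals in $\R^3$}, Duke Math. J. 96 (1999).
\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
\bibitem{Sogge} C. Sogge, \emph{Hangzhou Lectures on Eigenfunctions of the Laplacian}, Princeton Univ. Press, 2014.
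\bibitem{ST} G. Staffilani and D. Tataru, \emph{Strichartz estimates for a Schr\"odinger operator with nonsmooth coefficients}, Comm. Partial Differential Equations 27 (2002).
\bibitem{TVV} T. Tao, A. Vargas and L. Vega, \emph{A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. 11 (1998).
\bibitem{Tao} Z. Tao, \emph{Spectral gap for surfaces of infinite volume with negative curvature}, arXiv:2403.19550.
\bibitem{Vac} L. Vacossin, \emph{Spectral gap for obstacle scattering in dimension 2}, Anal. PDE 17 (2024).
\bibitem{Wang} W. Wang, \emph{Resolvent estimate for asymptotically hyperbolic surfaces without evenness assumption}, arXiv:2609.14914.
\bibitem{CZ} C. Zhang, \emph{Sharp logarithmic improvements for spectral projections}, arXiv:2612.01971.
\bibitem{Zhang} Z. Zhang, \emph{Strichartz and spectral projection estimates on asymptotically conic manifolds}, arXiv:2605.07629.
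\end{thebibliography}
\end{document}
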